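\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\AH}{{A\# H}}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}
\title{Semiprime smash products via minimal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lomp proved that the smash product of a commutative semiprime module
algebra $A$ and a flat Hopf algebra $H$ over a commutative ring is
semiprime, provided that $H$ has an integral whose counit is not a zero
divisor in $A$ and that $A$ is integral over its invariants. We give a
short self-contained proof, which does not need the last hypothesis. It
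consists in localising $\AH$, as a left module only, at a minimal prime
of $A$ and averaging one projection. The case of a semisimple Hopf algebra
over a field of any characteristic follows at once.
\end{abstract}
\maketitle

\section{Introduction}

Cohen and Fishman asked in \cite{CF} whether $\AH$ is semiprime whenever a
semisimple Hopf algebra $H$ acts on a semiprime algebra $A$. Their question
was modelled on the theorems of Fisher and Montgomery on group actions
(see \cite{FM}) and of Cohen and Montgomery on group gradings (see
\cite{CM}). Its history is told in \cite{Survey}.

The main theorem of Lomp's paper \cite[3.5]{Lomp} treats commutative
semiprime algebras $A$ over an arbitrary commutative base ring. It states
that $\AH$ is semiprime if $H$ is flat, $H$ has an integral $t$ such that
$\eps(t)$ is not a zero divisor in $A$, and $A$ is integral over $A^H$. The
proof extends the action to a Martindale ring of quotients, shows by means
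of a self-injective hull that the invariants of that ring are von Neumann
regular, and lifts regularity through an integral and a separable
extension. Theorems of Zhu \cite{Zhu} and of Etingof and Gelaki \cite{EG}
then supply the integrality when $H$ is semisimple and cosemisimple over a
field.

Over a field other proofs have since been found. Linchenko and Montgomery
\cite{LM} dealt with PI-algebras, using duality for smash products,
PI-theory and Linchenko's theorem on the stability of the Jacobson radical.
Skryabin and Van Oystaeyen \cite{SVO} dealt with noetherian algebras, by
proving that Hopf actions extend to artinian classical rings of quotients.
Their result covers the commutative case, because for finite dimensional
$H$ the algebra $A$ is a directed union of finitely generated $H$-stable
subalgebras. For such $H$, Skryabin \cite{Skryabin} also showed that a
commutative semiprime module algebra is always integral over its invariants.

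We prove Lomp's theorem over an arbitrary base ring, and without the
integrality hypothesis, by a more direct route. The action is never
extended to another ring, invariants do not occur, and no reduction to
noetherian algebras is made. If $P$ is a minimal prime of $A$, then
$V=A_P\otimes_A(\AH)$ is a finite dimensional vector space over the field
$A_P$. The one point to be seen is that the \emph{right} action of $A$ on
$V$ factors through a finite product of fields. Maschke's argument then
shows that every ideal of square zero annihilates $V$. Nothing beyond the
basic Hopf algebra identities and textbook commutative algebra is assumed.
Section~2 contains two routine lemmas and Section~3 the proof; the sources
of the ideas used are named where they occur.

In what follows $R$ is a commutative ring, $\otimes$ means $\otimes_R$, and
$H$ is a Hopf algebra over $R$ with counit $\eps$, comultiplication
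$\Delta(h)=\sum h_1\otimes h_2$ and antipode $S$, which is not assumed to be
bijective. For a left $H$-module algebra $A$ we write $a$ and $h$ for the
elements $a\#1$ and $1\#h$ of $\AH=A\otimes H$, so that
$$ha=\sum (h_1\cdot a)h_2 .$$
A ring is semiprime if it has no non-zero ideal of square zero. For a
commutative ring this means that it has no non-zero nilpotent elements.

\section{Integrals and flat modules}

\subsection{}\label{LeftRight}
An element $t\in H$ is a \emph{right integral} if $th=\eps(h)t$ for all
$h\in H$, and a \emph{left integral} if $ht=\eps(h)t$ for all $h\in H$. For
a left integral $t$ one has
$$S(t)h=\sum S(h_1t)h_2=S(t)\sum S(h_1)h_2=\eps(h)S(t),$$
so $S(t)$ is a right integral with the same counit. It is therefore enough
to consider right integrals.

\subsection{}\label{Maschke}
Part (a) of the first lemma goes back to Sweedler \cite{Sweedler}. Part (b)
is the averaging argument of Cohen and Fishman \cite{CF}; compare
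\cite[2.3]{Lomp}.

\begin{lem}
Let $t$ be a right integral of $H$.
\begin{enumerate}
\item[(a)] If an $R$-algebra $K$ is a field in which $\eps(t)\neq0$, then
$K\otimes H$ is finite dimensional over $K$.
\item[(b)] Let $A$ be a left $H$-module algebra, $V$ a right $\AH$-module
and $N$ an ideal of $\AH$ with $N^2=0$. If $VN$ is a direct summand of $V$
as an $A$-module, then $\eps(t)VN=0$.
\end{enumerate}
\end{lem}

\begin{proof}
From $h\otimes t=\sum h_1\otimes th_2$ we get, for all $h\in H$,
\begin{equation}\label{Casimir}
\sum hS(t_1)\otimes t_2=\sum h_1S(t_1h_2)\otimes t_2h_3
=\sum S(t_1)\otimes t_2h .
\end{equation}

(a) After extending scalars we may take $R=K$. Write
$\sum S(t_1)\otimes t_2=\sum_{i=1}^n x_i\otimes y_i$ with linearly
independent $y_i$. By \eqref{Casimir}, every $hx_i$ lies in the span of
$x_1,\dots,x_n$. Thus $\eps(t)h=\sum_i hx_iy_i$ lies in the span of the
$n^2$ products $x_jy_i$.

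(b) Let $\pi:V\to VN$ be an $A$-linear projection and define
$\tilde\pi:V\to VN$ by $\tilde\pi(v)=\sum\pi(vS(t_1))t_2$. This map is
$H$-linear by \eqref{Casimir}. It is also $A$-linear, because
$\sum S(h_1)(h_2\cdot a)=\sum (S(h_2)h_3\cdot a)S(h_1)=aS(h)$ in $\AH$ and
hence
$$\tilde\pi(v)a=\sum\pi\bigl(vS(t_1)(t_2\cdot a)\bigr)t_3=\tilde\pi(va).$$
On the submodule $VN$ it is multiplication by $\eps(t)$. Therefore
\[\eps(t)VN=\tilde\pi(VN)=\tilde\pi(V)N\subseteq VN^2=0.\qedhere\]
\end{proof}

\subsection{}\label{Flat}
Let $A$ be a commutative semiprime ring and $P$ a minimal prime of $A$. The
maximal ideal of $A_P$ is its nilradical, so $A_P$ is a field. These fields
detect the elements of a free module, since the minimal primes intersect in
zero. They do the same for flat modules (compare \cite{Cimpric} for related
results on semiprime modules).

\begin{lem}
Let $M$ be a flat module over a commutative semiprime ring $A$. Every
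non-zero $x\in M$ has non-zero image in $M_P$ for some minimal prime $P$.
\end{lem}

\begin{proof}
By Zorn's lemma there is an ideal $Q$ maximal among the radical ideals with
$x\notin QM$; the zero ideal is one of these. If $ab\in Q$ with
$a,b\notin Q$, then $Q=I\cap J$ for the larger radical ideals
$I=\sqrt{Q+Aa}$ and $J=\sqrt{Q+Ab}$, and flatness gives the contradiction
$x\in IM\cap JM=QM$. So $Q$ is prime. Let $P\subseteq Q$ be a minimal
prime. If $sx=0$ with $s\notin P$, then flatness gives
$x\in\Ann_A(s)M\subseteq PM\subseteq QM$, which is again impossible.
\end{proof}

\section{Smash products of commutative semiprime algebras}

\subsection{}\label{Split}
The following proposition provides the projection to be averaged. Mapping
$A$ to an artinian convolution algebra is an idea taken from Skryabin and
Van Oystaeyen \cite{SVO}, who show that non-zero divisors become units
there. Here we show that \emph{every} element of $A$ becomes a unit or zero
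in each local factor of a suitable subalgebra $D$. This subalgebra is one of
the orbital subalgebras of \cite{Skryabin}, but none of their theory is
needed.

\begin{prop}
Let $H$ be flat over $R$, let $A$ be a commutative semiprime left
$H$-module algebra and let $K=A_P$ for a minimal prime $P$. Suppose that
$$V=K\otimes_A(\AH)=K\otimes H$$
is finite dimensional over $K$. Then every $K$-subspace $W$ of $V$ with
$WA\subseteq W$ is a direct summand of $V$ as a right $A$-module.
\end{prop}

\begin{proof}
The convolution algebra $E=\Hom_R(H,K)$ is the $K$-dual of $V$, so it is
finite dimensional. It acts $K$-linearly on $V$ from the left and from the
right by
$$f\lh(c\otimes h)=\sum cf(h_2)\otimes h_1,\qquad
(c\otimes h)\rh f=\sum cf(h_1)\otimes h_2 .$$
Applying $1\otimes\eps$ shows that these actions are faithful. Let
$\rho(a)(h)$ be the image of $h\cdot a$ in $K$. Then $\rho:A\to E$ is a ring
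homomorphism, and $va=v\rh\rho(a)$ for $v\in V$. We claim that for
$a\in A$, $f\in E$ and $n\geq1$,
\begin{equation}\label{Key}
\rho(a)^nf=0\quad\Longrightarrow\quad\rho(a)f=0 .
\end{equation}
To see this, consider the two maps of $A\otimes H$ to itself given by
$$T(b\otimes h)=\sum(h_2\cdot a)b\otimes h_1,\qquad
\theta(b\otimes h)=\sum h_2\cdot b\otimes h_1 .$$
The map $\theta$ has the inverse
$b\otimes h\mapsto\sum S(h_2)\cdot b\otimes h_1$, and
$T\theta(x)=\theta(ax)$ by the module algebra axiom. Since
$\Ann_A(a^n)=\Ann_A(a)$ and $H$ is flat, left multiplication by $a^n$ and by
$a$ have the same kernel on $A\otimes H$. Hence $\Ker T^n=\Ker T$. Now $T$ is
left $A$-linear, and its localisation at $P$ is $v\mapsto\rho(a)\lh v$. Thus
$\rho(a)^n\lh v=0$ implies $\rho(a)\lh v=0$. Letting $v$ run through
$f\lh V$ and using faithfulness, we obtain \eqref{Key}.

Let $D$ be the $K$-subalgebra of $E$ generated by $\rho(A)$. Being
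commutative and finite dimensional, it is a product
$De_1\times\dots\times De_m$ of local artinian rings, where the $e_i$ are
its primitive idempotents. Each $\rho(a)e_i$ is either a unit of $De_i$ or
nilpotent, and in the second case it is zero by \eqref{Key}. So $\rho(A)e_i$
is a domain whose field of fractions $F_i$ lies in $De_i$. Consequently
$$\rho(A)\subseteq F:=F_1\times\dots\times F_m\subseteq D .$$
Under the action $\rh$ the subspace $W$ is a $D$-submodule of $V$, hence an
$F$-submodule. As $F$ is a finite product of fields, $W$ has an $F$-module
complement, and this complement is a right $A$-submodule.
\end{proof}

\subsection{}\label{Main}
We can now prove \cite[Theorem 3.5]{Lomp}, with the assumption that $A$ be
integral over $A^H$ omitted.

\begin{thm}
Let $H$ be a flat Hopf algebra over a commutative ring $R$ and let $A$ be a
commutative semiprime left $H$-module algebra. If $H$ has a left or right
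integral $t$ for which $\eps(t)1_A$ is not a zero divisor in $A$, then
$\AH$ is semiprime.
\end{thm}

\begin{proof}
By \ref{LeftRight} we may take $t$ to be a right integral. Let $N$ be an
ideal of $\AH$ with $N^2=0$, let $P$ be a minimal prime of $A$, and put
$K=A_P$ and $V=K\otimes_A(\AH)$. Since $\eps(t)$ is not a zero divisor in
$A$, it is non-zero in $K$, and $V$ is finite dimensional by Lemma
\ref{Maschke}(a). By Proposition \ref{Split}, $VN$ is a direct summand of the
right $A$-module $V$, so $VN=0$ by Lemma \ref{Maschke}(b). In particular
every $x\in N$ has image $1\otimes x=0$ in $A_P\otimes_A(\AH)$, for every
minimal prime $P$. The left $A$-module $\AH=A\otimes H$ is flat, so $N=0$ by
Lemma \ref{Flat}.
\end{proof}

\subsection{}\label{Field}
The next statement contains \cite[Corollary 3.6]{Lomp}, where $H$ is also
required to be cosemisimple. As explained in the introduction, it can be
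deduced from \cite{SVO} as well.

\begin{cor}
If a semisimple Hopf algebra $H$ over a field $k$ acts on a commutative
semiprime algebra $A$, then $\AH$ is semiprime.
\end{cor}

\begin{proof}
The counit $H\to k$ splits as a map of right $H$-modules. The image of $1$
under a splitting is a right integral $t$ with $\eps(t)=1$, so Theorem
\ref{Main} applies.
\end{proof}

\subsection{}
Much of the above serves only to allow a general base ring. Over a field,
if one grants the standard facts that a semisimple $H$ is finite
dimensional with bijective antipode, then Lemmas \ref{Maschke}(a) and
\ref{Flat} and the first paragraph of the proof of Proposition \ref{Split}
can be left out. What remains is this.

The right $A$-module $\AH$ is free, so $va^n=0$ implies $va=0$ in $\AH$, and
therefore in its localisation $V$. Let $D\subseteq\End_K(V)$ be the
$K$-algebra generated by the right multiplications by elements of $A$. In
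each local factor of $D$ such a multiplication is a unit or zero, so $A$
acts through a finite product of fields inside $D$. Hence $VN$ has an
$A$-complement, and averaging gives $VN=0$. This says that
$N\subseteq P\otimes H$ for every minimal prime $P$, that is, $N=0$.

\subsection{}
We close with two examples. The first shows why one passes from $D$ to $F$
in \ref{Split}. Let $k$ have characteristic $p>0$, let $G=\langle g\rangle$
have order $p$, and grade $A=K=k(x)$ by $G$ with components $A_{g^i}=x^ik(x^p)$.
This is an action of the semisimple Hopf algebra $k[G]^*$. Here $E=K[G]$ and
$\rho(x)=xg$, so $D=K[G]$ is not semisimple, whereas $F=\rho(A)$ is a field.

The second shows that flatness cannot be dropped from Theorem \ref{Main}.
Let $R=A=\mathbb Z$ and $H=\mathbb Z[e]/(e^2-e,\,4e)$, with
$$\Delta(e)=e\otimes1+1\otimes e-2e\otimes e,\qquad \eps(e)=0,\qquad S(e)=e,$$
and let $H$ act on $A$ through $\eps$. Then $t=1-e$ is an integral with
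$\eps(t)=1$, but $\AH\simeq\mathbb Z\times\mathbb Z/4\mathbb Z$ is not
semiprime.

\end{document}
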